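\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Go}{\mathit{Go}}
\newcommand{\Scan}{\mathit{Scan}}
\newcommand{\Tour}{\mathit{Tour}}
\newcommand{\Shuttle}{\mathit{Shuttle}}

\title{\bf Asynchronous approach in the plane:\\ A short proof of polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents with distinct labels and a limited range of vision are placed in the plane, and an adversary controls their speeds. They share a compass and a unit of length, and neither knows the position or the label of the other. The task of \emph{approach} is to bring them within sight of each other. Let $\Delta$ be their initial distance and $l$ the binary length of the shorter label. Bouchard, Bournat, Dieudonn\'e, Dubois and Petit proved that approach can be achieved deterministically at cost polynomial in $\Delta$ and $l$, with exponent $33$.

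We give a short, self-contained proof of this theorem in the same model. Our algorithm alternates two patterns of moves, and its correctness rests on the intermediate value theorem and one induction. Its cost is $O((\Delta+l)^{26})$.
\end{abstract}

\section{Introduction}

\subsection{Model and Problem}

We use the model of~\cite{BBDDP}. Two agents are points of the plane, and they see each other when their distance is at most a known radius, which we normalize to $1$. They start at distance $\Delta>1$. They have the same compass and the same unit of length, but no common origin, and they cannot communicate. Their labels are distinct non-negative integers, and $l\geq 1$ is the length of the shorter of the two binary representations. Both run the same deterministic algorithm, whose only input is the label of the agent running it.

The algorithm determines the \emph{route} of an agent, which is a sequence of consecutive segments. An adversary chooses the labels and the starting points, and it controls the motion along each segment. This motion must be continuous, stay in the segment, and reach its far end in finite time. Otherwise it is arbitrary, so the agent may be stopped or moved backwards. In particular, the adversary can delay the start of an agent.

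The task of \emph{approach} is accomplished when the agents see each other. Its \emph{cost} is the total length of the parts of the two routes travelled until then.

\subsection{Our Results}

We prove that approach can be accomplished at cost $O((\Delta+l)^{26})$. As in~\cite{BBDDP}, this follows from an algorithm for rendezvous in the infinite oriented grid. Ours has cost $O((D+l)^{26})$, where $D$ is the initial Manhattan distance, against $O((D+l)^{33})$ in~\cite{BBDDP}. The main contribution is the simplicity of the proof, which uses no result from the literature.

\subsection{Related Work}

The asynchronous adversary was introduced for graphs by De Marco et al.~\cite{DGKKPV}. Czyzowicz, Labourel and Pelc~\cite{CLP} showed that approach is feasible against it, at exponential cost. Polynomial cost was then obtained for agents that know their coordinates~\cite{BCGIL,CCGL}, and for agents whose speeds are constant~\cite{DP}. For finite graphs, Dieudonn\'e, Pelc and Villain~\cite{DPV} achieved cost polynomial in $l$ and in the size of the graph. They did so by \emph{pushing}: an agent that explores a region must either meet an agent located there or find that it has made progress. See~\cite{Pelc} for a survey.

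The closest work is that of Bouchard et al.~\cite{BBDDP}, which contains the only earlier proof of the theorem that we know. We borrow its framework. The agents guess a bound on $D$ and $l$, and perform one step for each pair formed by a bit position and a nearby node. They stay synchronized by alternating two patterns of growing radius that push each other. Our patterns $\Scan$, $\Shuttle$ and $\Tour$ are variants of the patterns $\mathit{Seed}$, $\mathit{RepeatSeed}$ and $\mathit{Berry}$ of that paper. Two changes remove the difficult parts of its proof.

\begin{enumerate}
\item \emph{The guess grows as $d\mapsto\lceil d^{3/2}\rceil$ instead of doubling.} The direct way to synchronize the agents at the start of a phase is to push the slower one through its whole past, move by move. This is considered in~\cite{BBDDP} and rejected because its cost is superpolynomial. It is replaced there by the procedures $\mathit{Harvest}$ and $\mathit{PushPattern}$, together with a further pattern, $\mathit{Cloudberry}$. With faster growing guesses, the direct way has polynomial cost and none of these is needed. Doubly exponential guessing is itself a standard device, used for instance by Chan~\cite{Chan}.

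\item \emph{The label only selects the node from which a pattern starts.} In~\cite{BBDDP}, bits $0$ and $1$ trigger different patterns, and the meeting comes from a case analysis of their interleavings. Here, in one of the steps, both agents run the same pattern from the same node. The meeting then follows at once from their being synchronized.
\end{enumerate}

We also count straight runs rather than edges when pushing, which only serves to lower the exponent. The reduction to the grid comes from~\cite{CLP,DP}, and the use of prefix-free encodings of labels from~\cite{DFKP}.

\subsection{Roadmap}

Section~\ref{sec:pre} reduces the problem to the grid, and Section~\ref{sec:idea} explains the idea. Sections~\ref{sec:pat} and~\ref{sec:alg} define the patterns and the algorithm. Section~\ref{sec:proof} proves correctness and bounds the cost, and Section~\ref{sec:ccl} concludes.

\section{Preliminaries}\label{sec:pre}

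The \emph{grid} has node set $\mathbb Z^2$, and its edges are the unit segments between nodes. In the problem of \emph{rendezvous}, the agents start from distinct nodes at Manhattan distance $D$, and the segments of their routes are edges. The adversary is as above. The agents must \emph{meet}, that is, be at the same point at the same time, possibly inside an edge. The cost is the number of edge traversals until they do.

\begin{theorem}[\cite{CLP,DP}]\label{th:red}
A rendezvous algorithm of cost $O((D+l)^c)$ in the grid yields an approach algorithm of cost $O((\Delta+l)^c)$ in the plane.
\end{theorem}

\begin{proof}
Each agent runs the rendezvous algorithm in a unit grid having its starting point as a node. Say that agent $a$ starts at $0$ and agent $b$ at $p$. Let $z$ be a point of $\mathbb Z^2$ nearest to $p$, so that $|z-p|\leq\sqrt2/2$, and $z\neq 0$ because $\Delta>1$. Let $b'$ be an imaginary agent whose position is always that of $b$ translated by $z-p$. Then $a$ and $b'$ run the rendezvous algorithm in the same grid, with $D\leq\sqrt2\,\Delta+1$. When they meet, $a$ and $b$ are at distance less than $1$.
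\end{proof}

From now on we work in the grid. The starting node of an agent is its \emph{home}, denoted by $h$, or by $h_a$ for agent $a$. We write
\[
V_d=\{-d,\dots,d\}^2 \qquad\text{and}\qquad Q(u,r)=u+[-r,r]^2 .
\]
The \emph{rows} and \emph{columns} of the square $Q(u,r)$ are the maximal horizontal and vertical grid paths that it contains.

Paths may repeat nodes and edges. We view a path $X$ of $m$ edges as the map $X:[0,m]\to\mathbb R^2$ that runs through these edges at unit speed. An agent \emph{moves along $X$} during a closed time interval $I$ if its position at each time $\tau\in I$ is $X(\beta(\tau))$, for some continuous $\beta:I\to[0,m]$. It \emph{traverses $X$} during $I$ if, in addition, $\beta$ starts at $0$ and ends at $m$. Whatever the adversary does, an agent traverses $X$ while it executes a portion of its route equal to $X$.

\section{Idea of the algorithm}\label{sec:idea}

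\subsection{Informal Description in a Nutshell}

To \emph{shuttle} is to go back and forth many times on one fixed path. An agent that shuttles on a path cannot avoid an agent that traverses the same path. It is therefore enough to make both agents shuttle on the same path at the same time.

To obtain the same path, the agents try all pairs $(i,v)$, where $i$ is a bit position and $v$ is a vector. An agent shuttles from $h+v$ if the $i$th bit of its encoded label is $1$, and from $h$ if it is $0$. For some pair the bits differ and $v$ leads from the home of the first agent to the home of the second. The two paths then coincide.

\subsection{Under the hood}

To obtain the same time, the agents make a \emph{tour} between consecutive shuttles. The tour traverses the path of the previous shuttle once from every nearby node. It thus forces the other agent out of that shuttle, however many round trips the shuttle has. In turn, each round trip of the next shuttle covers a large square and forces the other agent to advance, so enough round trips force it through its tour. The length of a tour does not depend on the number of round trips, so these lengths do not compound from step to step.

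All this requires a correct guess $d\geq D$. While the guess is too small, one agent may get far ahead. Hence the first shuttle made with each new guess is long enough to push the other agent through its entire past. This multiplies the length of the route by a polynomial in $d$, once per guess. If the guesses doubled, their product would be $d^{\Theta(\log d)}$. Since each guess is at least the $3/2$ power of the previous one, their product is at most $d^{1+2/3+4/9+\cdots}=d^3$.

\section{Basic patterns}\label{sec:pat}

Routes are divided into \emph{legs}, which are horizontal or vertical straight paths. The instruction $\Go(p)$ takes the agent to node $p$ by a horizontal leg followed by a vertical leg. It always counts as two legs, and a leg of length zero is finished as soon as the preceding ones are. A $\Go$ between two nodes of a square $Q(u,r)$ stays in that square.

\subsection{Pattern $\Scan$}

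An agent at node $u$ executes $\Scan(r)$ by performing, for $j=-r,\dots,r$,
\[
\Go(u+(-r,j)),\quad \Go(u+(r,j)),\quad \Go(u+(j,-r)),\quad \Go(u+(j,r)).
\]
We denote the resulting path by $S(u,r)$, and call $u$ its \emph{center} and $r$ its \emph{radius}. It has $8(2r+1)$ legs and stays in $Q(u,r)$. Every row and every column of $Q(u,r)$ is one of its legs.

\subsection{Pattern $\Shuttle$}

An agent at node $u$ executes $\Shuttle(r,N)$ by making $N+1$ \emph{round trips}. In each of them it follows $S(u,r)$ and then retraces this path backwards to $u$, leg by leg.

\subsection{Pattern $\Tour$}

An agent with home $h$ executes $\Tour(d,r)$ by performing $\Go(h+w)$ and then $\Scan(r)$, for each $w\in V_{2d}$ in lexicographic order.

\section{Main Algorithm}\label{sec:alg}

An agent whose label has the binary representation $y$, of length $k$, uses the infinite sequence of bits $c_1c_2c_3\ldots=1^k\,0\,y\,000\ldots$, which we call its \emph{code}.

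\begin{remark}\label{rem:code}
The two codes differ at some position $i\leq 2l+1$. Indeed, they differ at position $l+1$ if the labels have different lengths, and at one of the positions $l+2,\dots,2l+1$ otherwise.
\end{remark}

Each agent runs Algorithm~\ref{alg} until the meeting. An iteration of the outer loop is a \emph{phase}, with \emph{guess} $d$. An iteration of the inner loop is a \emph{step}.

\begin{algorithm}[ht]
\caption{Meet}\label{alg}
\begin{algorithmic}[1]
\STATE $d\leftarrow 4$; $r\leftarrow 0$
\LOOP
  \FOR{each $(i,v)\in\{1,\dots,d\}\times V_d$, in lexicographic order}
    \STATE $\Tour(d,r)$ \label{l:tour}
    \STATE $\Go(h+c_i v)$ \label{l:go}
    \STATE $N\leftarrow$ the number of legs made in this step or, if this is the first step of the phase, since the start of the algorithm
    \STATE $r\leftarrow r+4d$
    \STATE $\Shuttle(r,N)$
  \ENDFOR
  \STATE $d\leftarrow\lceil d^{3/2}\rceil$
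\ENDLOOP
\end{algorithmic}
\end{algorithm}

We number the steps $t=1,2,\dots$ consecutively across phases. \emph{Shuttle $t$} is the call $\Shuttle(r_t,N_t)$ that ends step $t$. With $r_0=0$, the tour of step $t$ is $\Tour(d,r_{t-1})$, and $r_t=r_{t-1}+4d$.

\begin{remark}\label{rem:same}
The label only affects the target of line~\ref{l:go}, and every $\Go$ counts as two legs. Hence, in each step $t$, both agents have the same values of $d$, $i$, $v$, $r_t$ and $N_t$.
\end{remark}

\section{Proof of correctness and cost analysis}\label{sec:proof}

The adversary cannot undo a completed edge traversal. So a finished leg remains finished, and an agent is always located on its first unfinished leg. We say that an agent has \emph{started} a pattern once it has finished all the legs that precede it.

\subsection{Properties of the basic patterns}

\begin{lemma}\label{lem:ivt}
If, during a time interval $I$, one agent traverses a path $X$ and the other moves along $X$, then they meet during $I$.
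\end{lemma}

\begin{proof}
Write their positions as $X(\alpha(\tau))$ and $X(\beta(\tau))$, where $\alpha,\beta:I\to[0,m]$ are continuous and $\alpha$ goes from $0$ to $m$. The function $\alpha-\beta$ is non-positive at the start of $I$ and non-negative at its end, so it vanishes somewhere.
\end{proof}

\begin{lemma}\label{lem:scan}
Suppose that agent $a$ traverses $S(u,r)$ during a time interval $I$, and let $b$ be the other agent.
\begin{enumerate}
\item[(i)] If, at the start of $I$, the first unfinished leg of $b$ lies in $Q(u,r)$, then during $I$ the agents meet or $b$ finishes this leg.
\item[(ii)] If, throughout $I$, agent $b$ is executing a shuttle with center $u$ and radius $r$, then the agents meet during $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The leg is contained in a row or column $X$ of $Q(u,r)$. If $b$ does not finish it, then $b$ moves along $X$ throughout $I$. Agent $a$ traverses $X$ during a subinterval of $I$, so Lemma~\ref{lem:ivt} applies.

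(ii) The shuttle follows $S(u,r)$ forwards and backwards, turning only at its two ends. So $b$ moves along $S(u,r)$ throughout $I$, and Lemma~\ref{lem:ivt} applies again.
\end{proof}

\subsection{Agents synchronization}

\begin{lemma}\label{lem:sync}
Let $t$ be a step of a phase with guess $d\geq D$. Let $a$ be either agent and $b$ the other. By the time $a$ starts the last round trip of its shuttle $t$, the agents have met or $b$ has started its own shuttle $t$.
\end{lemma}

\begin{proof}
We use induction on $t$ within the phase, and assume that the agents have not met by that time. Call a leg of $b$ \emph{early} if it precedes the shuttle $t$ of $b$. We must show that $b$ has finished all its early legs.

\smallskip\noindent\emph{When $a$ starts shuttle $t$, at most $N_t$ early legs are unfinished.}
If $t$ is the first step of the phase, then $N_t$ is the total number of early legs, by Remark~\ref{rem:same}. Otherwise, by induction, $b$ has started shuttle $t-1$ by the time $a$ starts step $t$. This shuttle of $b$ has radius $r_{t-1}$, and its center $u$ belongs to $h_b+V_d\subseteq h_a+V_{2d}$. Hence $a$ traverses $S(u,r_{t-1})$ during the tour of step $t$. By Lemma~\ref{lem:scan}(ii), $b$ has finished shuttle $t-1$ by the end of this traversal. The only early legs that can remain are the $N_t$ legs of lines~\ref{l:tour} and~\ref{l:go} in step $t$.

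\smallskip\noindent\emph{All early legs lie in the square scanned by the shuttle $t$ of $a$.}
The variables $d$ and $r$ never decrease. So every scan of $b$ before its shuttle $t$, whether in a tour or in a shuttle, has its center in $h_b+V_{2d}$ and radius at most $r_{t-1}$. The targets of line~\ref{l:go} are in $h_b+V_d$. Hence all early legs lie in $Q(h_b,r_{t-1}+2d)$. The center $u'$ of the shuttle $t$ of $a$ belongs to $h_a+V_d\subseteq h_b+V_{2d}$, and therefore
\[
Q(h_b,r_{t-1}+2d)\subseteq Q(u',r_{t-1}+4d)=Q(u',r_t).
\]

By Lemma~\ref{lem:scan}(i), as long as some early leg is unfinished, $b$ finishes at least one of them during each round trip of $a$. So none is left after the first $N_t$ of the $N_t+1$ round trips.
\end{proof}

\subsection{Correctness of Algorithm Meet}

\begin{theorem}\label{th:correct}
The agents meet by the time either of them completes a phase with guess $d\geq\max(D,2l+1)$.
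\end{theorem}

\begin{proof}
By Remark~\ref{rem:code}, the codes differ at some position $i\leq d$. Let $a$ be the agent with $c_i=1$ and $b$ the agent with $c_i=0$. The vector $v=h_b-h_a$ belongs to $V_d$, so the phase has a step $t$ for the pair $(i,v)$. In this step both shuttles have radius $r_t$ and center $h_a+v=h_b$.

Consider the first agent to finish shuttle $t$, breaking a tie arbitrarily. Suppose that no meeting has occurred when it starts its last round trip. By Lemma~\ref{lem:sync}, the other agent has by then started shuttle $t$, and it does not finish earlier than the first agent. It is therefore executing this shuttle throughout the last traversal of $S(h_b,r_t)$ by the first agent. By Lemma~\ref{lem:scan}(ii), they meet.
\end{proof}

The guesses are unbounded and each phase has finitely many edge traversals, so the meeting takes place in finite time.

\subsection{Cost analysis}

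\begin{theorem}\label{th:cost}
The cost of Algorithm Meet is $O((D+l)^{26})$.
\end{theorem}

\begin{proof}
Let $d_k$ be the guess of the $k$th phase. Let $L_k$ be the number of legs in the first $k$ phases, with $L_0=0$. The $k$th phase has $O(d_k^3)$ steps, each of which adds $4d_k$ to $r$. Since $d_{j+1}\geq 2d_j$ for all $j$, we have $r=O(d_1^4+\dots+d_k^4)=O(d_k^4)$ throughout this phase.

In the $k$th phase, a scan therefore has $O(d_k^4)$ legs, and lines~\ref{l:tour} and~\ref{l:go} together have $O(d_k^6)$ legs. Thus $N=L_{k-1}+O(d_k^6)$ in the first step, and $N=O(d_k^6)$ in the others. A shuttle has $O(Nd_k^4)$ legs. Summing over the $O(d_k^3)$ steps gives, for an absolute constant $C$,
\[
L_k\leq C\,\bigl(d_k^4\,L_{k-1}+d_k^{13}\bigr).
\]
Put $x_k=L_k/d_k^{13}$. For $k\geq2$ we have $d_k^9\geq d_{k-1}^{27/2}$, and so
\[
x_k\leq C\Bigl(x_{k-1}\,\frac{d_{k-1}^{13}}{d_k^{9}}+1\Bigr)\leq \frac{C}{\sqrt{d_{k-1}}}\,x_{k-1}+C .
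\]
For all large $k$ this yields $x_k\leq x_{k-1}/2+C$. Hence the sequence $(x_k)$ is bounded, and $L_k=O(d_k^{13})$. The first $k$ phases take place in a square of side $O(d_k^4)$, so each of their legs has length $O(d_k^4)$. They thus contain $O(d_k^{17})$ edge traversals.

Let $n=\max(D,2l+1)$, and let $k$ be the least index with $d_k\geq n$. Either $k=1$ or $d_{k-1}<n$, so $d_k=O(n^{3/2})$. By Theorem~\ref{th:correct}, neither agent goes beyond the $k$th phase before the meeting. The cost is therefore $O(n^{51/2})$, which is $O((D+l)^{26})$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

Theorems~\ref{th:red}, \ref{th:correct} and~\ref{th:cost} together give the main theorem of~\cite{BBDDP}, with a smaller exponent.

\begin{theorem}
There is a deterministic algorithm by which two asynchronous agents with distinct labels accomplish approach in the plane at cost $O((\Delta+l)^{26})$. Here $\Delta$ is their initial distance and $l$ is the binary length of the shorter label, and the agents know neither.
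\end{theorem}

We chose the parameters to keep the proof short, and we do not expect the exponent to be tight. The question of the optimal cost, raised in~\cite{BBDDP}, is not settled here.

\end{document}
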